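# The tail amplitude of radiating solitary waves in coupled Boussinesq equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the oscillatory tail of a radiating solitary wave of the coupled regularised Boussinesq equations. The fourth-order equation governing the tail near the symmetric case, previously treated approximately, is solved exactly. The resulting formula is then proved for the nonlinear travelling wave equations. Its error is quadratic in the asymmetry and carries the same exponentially small factor as the tail, so the limits of weak asymmetry and small amplitude may be taken simultaneously. For small waves, the two contributions to the earlier estimate are too large by factors of four and two. For arbitrary coefficients we prove a small-amplitude formula whose prefactor is given by a Volterra equation and is non-zero almost everywhere. We also locate the embedded solitary waves near the symmetric case, and show that tail-free solitary waves exist for every choice of positive coefficients.

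## 1 Introduction

Long longitudinal strain waves in elastic rods and plates obey equations of Boussinesq type, see Samsonov (2001). For two layers joined by a soft adhesive, Khusnutdinova et al. (2009) derived the coupled regularised Boussinesq (cRB) equations

$$
\begin{aligned}
f_{tt}-f_{xx}&=\tfrac12(f^2)_{xx}+f_{ttxx}-\delta(f-g),\\
g_{tt}-c^2g_{xx}&=\tfrac12\alpha(g^2)_{xx}+\beta g_{ttxx}+\gamma(f-g),
\end{aligned}\tag{1}
$$

where $f,g$ are the strains and all five coefficients are positive. Linear waves $e^{ik\xi}$, with $\xi=x-vt$, satisfy

$$
[v^2k^4+(v^2-1)k^2-\delta]\,[\beta v^2k^4+(v^2-c^2)k^2-\gamma]=\gamma\delta .
$$

When $v>v_*=[(\gamma+\delta c^2)/(\gamma+\delta)]^{1/2}$, the non-zero roots are $k=\pm m,\pm i\varepsilon,\pm iM$, with $m>0$ and $0<\varepsilon<M$. A long pulse has width of order $1/\varepsilon$ and amplitude of order $\varepsilon^2$. It resonates with the wavenumber $m$ and acquires a one-sided tail. Such radiating waves were observed by Dreiden et al. (2011).

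Grimshaw, Khusnutdinova and Moore (2018), hereafter GKM, estimated the tail by linearising about the symmetric case $c=\alpha=\beta=1$. They approximated the resulting fourth-order equation in two ways for small $\varepsilon$. Their amplitudes exceeded those in their simulations, and they suggested a joint expansion in the asymmetry and in $\varepsilon$. Other studies of (1), such as Khusnutdinova and Tranter (2017, 2022), treat scattering and the initial-value problem. We know of no sharper formula for the tail.

The general theory of exponentially small tails is developed in Lombardi (2000). Akylas and Yang (1995) computed such tails formally from Volterra equations in the wavenumber domain, and sections 2.2.2 and 2.2.3 make their idea rigorous for (1). Gelfreich and Lerman (2014) sketched a proof of a splitting formula for Hamiltonians with two degrees of freedom, and used analyticity to argue that its Stokes constant is generically non-zero. Tail-free waves of particular fourth-order equations were studied by Tovbis and Pelinovsky (2006), Baldomá et al. (2024) and Barrio et al. (2026). These results do not give the tail for (1), whose travelling wave system has three degrees of freedom.

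Our main purpose is to show that the tail in $f-g$ is $\mathcal A\sin(m\xi-\chi)$, where

$$
\boxed{\;\mathcal A=-\frac{6\pi m^2M\,\big[\Gamma_1+2\Gamma_2+O(\beta v^2m^2\mu^2)\big]}{\beta\,(m^2+M^2)\sqrt{4m^2+\varepsilon^2}\;\sinh(\pi m/\varepsilon)}\;}\tag{2}
$$

and

$$
\Gamma_1=c^2-1+(\beta-1)(v^2-1),\qquad \Gamma_2=v^2M^2(\alpha-\beta),\qquad \mu=\frac{|\Gamma_1|}{\beta v^2m^2}+\Big|\frac\alpha\beta-1\Big| .
$$

Here $\mu$ measures the asymmetry. The error is uniform for $\varepsilon/m$ in any bounded interval, including the limit $\varepsilon/m\to0$.

In section 2 we solve the linearised problem, and then construct the localised and radiating parts of the nonlinear wave. This proves (2), together with a small-amplitude formula for arbitrary asymmetry (Theorem 1). Section 3 treats waves without tails (Theorems 2 and 3). Section 4 compares (2) with the earlier estimates, and section 5 concludes.

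## 2 Perturbation from the symmetric case

Put $f=v^2p(\xi)$, $g=v^2q(\xi)$ and

$$
a_1=\frac{v^2-1}{v^2},\quad a_2=\frac{v^2-c^2}{\beta v^2},\quad b_1=\frac{\delta}{v^2},\quad b_2=\frac{\gamma}{\beta v^2},\quad \rho=\frac\alpha\beta,\quad \eta=a_1-a_2 .
$$

For waves which decay with their derivatives as $\xi\to+\infty$, the system (1) is equivalent to

$$
p''-a_1p+\tfrac12p^2=b_1w,\qquad q''-a_2q+\tfrac12\rho q^2=-b_2w,\qquad w''=p-q, \tag{3}
$$

where the first equation defines $w$. With $u=(p,q,w)$ this reads

$$
u''-Du+B(u,u)=0,\qquad D=\begin{pmatrix}a_1&0&b_1\\0&a_2&-b_2\\1&-1&0\end{pmatrix},\qquad B(u,\tilde u)=\tfrac12(p\tilde p,\ \rho q\tilde q,\ 0). \tag{4}
$$

The matrix $D$ is symmetric for the inner product $\langle u,\tilde u\rangle=p\tilde p/b_1+q\tilde q/b_2+w\tilde w$, and (4) conserves

$$
\mathcal E=\tfrac12\langle u',u'\rangle-\tfrac12\langle Du,u\rangle+\tfrac13\langle B(u,u),u\rangle .
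$$

The extreme eigenvalues of $D$ have opposite signs, because its quadratic form vanishes at $(0,0,1)$, which is not in its kernel. Also $\det D=-(b_1a_2+b_2a_1)$ is negative exactly when $v>v_*$. The eigenvalues are therefore $-m^2,\varepsilon^2,M^2$, as stated above.

We take $m\xi$ as the new variable, divide $p,q,a_j$ by $m^2$, and divide $b_j$ by $m^4$. **Thus $m=1$ until the end of section 3**, and $\mu=|\eta|+|\rho-1|$.

The characteristic polynomial of $D$ equals $-b_1\eta$ at $a_1$ and $b_2\eta$ at $a_2$, so the middle eigenvalue lies between $a_1$ and $a_2$. These two values and the trace give, for some $\theta\in(0,1)$,

$$
\begin{gathered}
a_1=\varepsilon^2+\theta\eta,\qquad a_2=\varepsilon^2-(1-\theta)\eta,\qquad M^2=\varepsilon^2+\theta n_1+(1-\theta)n_2,\\
b_1=\theta(n_1+\varepsilon^2)n_2,\qquad b_2=(1-\theta)(n_2+\varepsilon^2)n_1,
\end{gathered}
$$

where $n_1=1+\theta\eta=M^2-a_2$ and $n_2=1-(1-\theta)\eta=M^2-a_1$. When $\eta=0$ these formulae hold with $\theta=b_1/(b_1+b_2)$. The parameters are now $\varepsilon$ and $P=(\theta,\eta,\rho)$, which ranges over

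$$
\mathcal P=\{0<\theta<1,\ n_1>0,\ n_2>0,\ \rho>0\}.
$$

Eigenvectors for $\varepsilon^2,M^2,-1$ are

$$
\begin{gathered}
e_1\propto\big((n_1+\varepsilon^2)n_2,\ (n_2+\varepsilon^2)n_1,\ -\eta\big),\\
e_2=M^{-2}\big(\theta(n_1+\varepsilon^2),\ -(1-\theta)(n_2+\varepsilon^2),\ 1\big),\qquad e_3=\big(\theta n_2,\ -(1-\theta)n_1,\ -1\big).
\end{gathered}
$$

Both $e_2$ and $e_3$ have $p-q=1$. Subscripts on other vectors denote components in this basis, so $u_3$ is the short-wave component of $u$. Since the vector displayed for $e_1$ has $p,q>0$, we can normalise it so that $B_1(e_1,e_1)=\frac12$. All coefficients are then analytic in $(\varepsilon^2,P)$, including at $\varepsilon=0$. The leading-order pulse is $se_1$, where

$$
s=3\varepsilon^2\operatorname{sech}^2(\varepsilon\xi/2),\qquad s''=\varepsilon^2s-\tfrac12s^2 .
$$

When $\mu=0$, which includes the symmetric case, $e_1=(1,1,0)$ and $se_1$ is an exact solution.

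We consider two regimes.

- **(W) Weak asymmetry.** Here $\theta$ lies in a compact subset of $(0,1)$, $0<\varepsilon\le\varepsilon_1$ with $\varepsilon_1$ arbitrary but fixed, and $\mu\le\mu_0$.
- **(S) Small amplitude.** Here $P$ lies in an arbitrary compact subset of $\mathcal P$, and $0<\varepsilon\le\varepsilon_0$.

The thresholds $\mu_0,\varepsilon_0$ are taken sufficiently small. Constants $C$ are uniform in each regime, and $o(1)$ tends to zero with the relevant threshold. We cover (W) by (S) and by the finite-amplitude part **(F)** of (W), in which $\varepsilon\ge\varepsilon_0/2$. In doing so we fix $\varepsilon_0$ before $\mu_0$.

### 2.1 Exact solution of the linearised equations

By (3), the difference $\phi=p-q$ satisfies

$$
\phi''-a_1\phi+\tfrac12(p+q)\phi-(b_1+b_2)w=\eta q+\tfrac12(\rho-1)q^2,\qquad w''=\phi. \tag{5}
$$

At $\mu=0$ we have $b_1+b_2=M^2=1+\varepsilon^2$. Linearising about $p=q=s$, $w=0$ gives

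$$
\phi''+(s-\varepsilon^2)\phi-M^2w=Q,\qquad w''=\phi, \tag{6}
$$

with $Q=\eta s+\frac12(\rho-1)s^2$. Eliminating $w$ recovers the fourth-order equation of GKM.

The homogeneous equation is a steady Kadomtsev–Petviashvili equation linearised about its line soliton. That problem has elementary solutions, see Alexander et al. (1997). In our variables they are

$$
w=W_\lambda=e^{\lambda\xi}\big(2\lambda^2+\varepsilon^2-3\varepsilon\lambda T\big),\qquad T=\tanh(\varepsilon\xi/2),\qquad \lambda=\pm i,\ \pm M. \tag{7}
$$

Indeed, $T'=s/(6\varepsilon)$ and $s'=-\varepsilon Ts$ give $W_\lambda''=\lambda^2W_\lambda-e^{\lambda\xi}(\lambda^2s+\frac12\lambda s')$. Differentiating twice more yields

$$
W_\lambda''''+(s-\varepsilon^2)W_\lambda''=(\lambda^4-\varepsilon^2\lambda^2)W_\lambda=M^2W_\lambda .
$$

As $\xi\to\pm\infty$ we have $W_\lambda\sim(2\lambda\mp\varepsilon)(\lambda\mp\varepsilon)e^{\lambda\xi}$, with non-zero coefficients. So the four solutions are independent, and only multiples of $W_{-M}$ decay at $+\infty$. Moreover,

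$$
W_{-M}\ \text{is unbounded as }\xi\to-\infty,\qquad W_{-M}'(0)=-\tfrac12M(4M^2-\varepsilon^2)\ne0. \tag{8}
$$

For exponentially localised $Q$, variation of parameters therefore gives exactly one bounded solution of (6) which decays at $+\infty$. Write $\phi\sim R_0\sin(\xi-\chi_0)$ at $-\infty$, and put

$$
W=W_i,\qquad \Phi=W''=e^{i\xi}\big(2-\varepsilon^2+3i\varepsilon T+s-\tfrac i2s'\big).
$$

Integrating the identity $[\phi'\Phi-\phi\Phi'+M^2(w'W-wW')]'=Q\Phi$ over the line gives

$$
R_0e^{i\chi_0}=-\frac{\int Q\Phi\,d\xi}{(1+M^2)(2-i\varepsilon)(1-i\varepsilon)} . \tag{9}
$$

Let $I_n=\int s^ne^{i\xi}d\xi$. The equation for $s$ and the identity $(s^2)''=4\varepsilon^2s^2-\frac53s^3$ reduce $I_2,I_3$ to the standard integral $I_1$:

$$
I_1=\frac{12\pi}{\sinh(\pi/\varepsilon)},\qquad I_2=2M^2I_1,\qquad I_3=\tfrac35(1+4\varepsilon^2)I_2. \tag{10}
$$

Integration by parts shows that $\int s^n\Phi=(2-\varepsilon^2-\frac3n)I_n+\frac{2n+1}{2n+2}I_{n+1}$. Hence

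$$
\int s\Phi\,d\xi=\tfrac12M^2I_1,\qquad \int s^2\Phi\,d\xi=2M^4I_1,\qquad \Phi(0)=2M^2. \tag{11}
$$

With $\Gamma=\eta+2M^2(\rho-1)$, the exact first-order tail is given by

$$
R_0=-\frac{6\pi M\,\Gamma}{(1+M^2)\sqrt{4+\varepsilon^2}\,\sinh(\pi/\varepsilon)},\qquad \chi_0=\arctan\varepsilon+\arctan\frac\varepsilon2 . \tag{12}
$$

It remains to show that the nonlinear terms do not overwhelm this exponentially small quantity.

### 2.2 The localised part of the solution

The self-adjoint operator $\mathcal L=-\partial_\xi^2+\varepsilon^2-s$ is a relatively compact perturbation of $-\partial_\xi^2+\varepsilon^2$, and its kernel is spanned by $s'$. So the problem $\mathcal LV=h-\nu s'$, $\int s'V=0$ determines $V=G_1h$ and a constant $\nu$, which vanishes for even $h$. By scaling, $\|G_1\|\le C\varepsilon^{-2}$ in $L^2$. The same bound holds in the supremum norms with weights $e^{a\varepsilon|\xi|}$ or $\max(1,e^{a\varepsilon\xi})$, for $0\le a<1$. For the other two components we use

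$$
G_2h=\frac{e^{-M|\xi|}}{2M}*h,\qquad G_3h=\int_\xi^\infty\sin(\xi-\xi')\,h(\xi')\,d\xi',
$$

and we write $G=\operatorname{diag}(G_1,G_2,G_3)$.

As in the method of Lin (1990), we first allow a jump at the crest. Let $\delta_0$ be the Dirac function, and let $d=M^2e_2+e_3$, which has $w=0$ and $p-q=1+M^2$. We seek an even, decaying *core* $u^c=se_1+r$ and a number $\sigma$ such that

$$
(u^c)''-Du^c+N=\sigma d\,\delta_0,\qquad N=B(u^c,u^c). \tag{13}
$$

With $h_1=2sB_1(e_1,r_2e_2+r_3e_3)+B_1(r,r)$, this is the fixed point problem

$$
r=\mathcal F(r):=\big(G_1h_1,\ G_2(N_2-M^2\sigma\delta_0),\ G_3(N_3-\sigma\delta_0)\big),\qquad \sigma=\int N_3\cos\xi\,d\xi . \tag{14}
$$

The choice of $\sigma$ makes the third component even and decaying.

#### 2.2.1 Waves of finite amplitude

In (F) we use even continuous functions with the norm $\sup e^{3\varepsilon|\xi|/4}|r|$. In the variable $\varepsilon\xi$ this space does not depend on $\varepsilon$. At $\mu=0$ the function $r=0$ solves (14), and $\mathcal F'(0)$ is compact because $s$ decays.

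Suppose that $r=\mathcal F'(0)r$. At $\mu=0$ the first component decouples, so $r_1=0$. The others give a decaying solution of (6) with $Q=0$ on $\xi>0$, so there $w$ is a multiple of $W_{-M}$. Now $w$ is even and $w'$ has no jump, so $w'(0)=0$. Then (8) forces $r=0$.

The implicit function theorem therefore gives a locally unique solution $r=O(\mu)$, holomorphic in $(\eta,\rho)$. The estimates are uniform on the compact range of $(\varepsilon,\theta)$.

#### 2.2.2 Waves of small amplitude

In (S) we let $P$ range over a small complex neighbourhood of the compact set, on which $\operatorname{Re}M^2\ge C^{-1}$. We use the transform $\hat u(k)=(2\pi)^{-1}\int ue^{-ik\xi}d\xi$. Then $\hat s=6k/\sinh(\pi k/\varepsilon)$, $\sigma=2\pi\hat N_3(1)$, and (14) becomes

$$
(k^2+\varepsilon^2)\hat r_1=\hat s*\hat r_1+\hat h_1,\qquad \hat r_2=\frac{\hat N_2(k)-M^2\hat N_3(1)}{k^2+M^2},\qquad \hat r_3=\frac{\hat N_3(k)-\hat N_3(1)}{k^2-1}. \tag{15}
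$$

**Weights.** Let $\Lambda\ge1$ and $(2\Lambda+1)\varepsilon\le\pi-3$. Until $\Lambda$ is fixed, constants do not depend on it. For real $k$ put

$$
\bar k=\min(|k|,1),\qquad \Delta=1-\bar k+\varepsilon,\qquad E=\frac{e^{2\Lambda\bar k}}{(1+\Lambda\bar k)^2},
$$

$$
\omega_s=(|k|+\varepsilon)e^{-\pi|k|/\varepsilon},\qquad \omega=\frac{(\bar k+\varepsilon)^3\,E\,e^{-\pi\bar k/\varepsilon}}{\Delta\,\max(1,k^2)} .
$$

On $(0,1)$ the factor $E$ increases, and $(\ln\omega)'\le(3-\pi)/\varepsilon+1+2\Lambda\le0$. Thus both weights decrease with $|k|$. Since $Ee^{-\pi\bar k/\varepsilon}\le e^{-3\bar k/\varepsilon}$, direct estimation gives

$$
0<\hat s\le12\omega_s,\qquad \omega_s\le C\varepsilon^{-2}\omega,\qquad \int\omega_s\,dk\le C\varepsilon^2,\qquad \int\omega\,dk\le C\varepsilon^4 .
$$

We claim that

$$
12\,\omega_s*\omega\le\big[\tfrac35\bar k^2+C\varepsilon(\bar k+\varepsilon)\big]\,\omega, \tag{16}
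$$

$$
\omega_s*\omega\le C\Lambda^{-1}\Delta\,\omega,\qquad \omega*\omega\le C\Lambda^{-1}(\bar k+\varepsilon)^2\Delta\,\omega. \tag{17}
$$

Take $k\ge0$, and let $j$ and $k-j$ be the arguments in a convolution. Call the region $\max(|j|,|k-j|)\ge\bar k$ *outer*, and its complement *inner*.

In the outer region, $\omega$ at the larger argument is at most $4\omega(k)$. Integrating the other factor bounds the outer parts of $\omega_s*\omega$ and $\omega*\omega$ by

$$
C\varepsilon^2\omega(k)\qquad\text{and}\qquad C\varepsilon^4\omega(k) \tag{18}
$$

respectively. These bounds suffice, because $\varepsilon\le\min(\Delta,\Lambda^{-1})$.

For $k\le1$ the inner region is $0<j<k$, where

$$
\frac{\omega_s(j)\,\omega(k-j)}{\omega(k)}=(j+\varepsilon)\,\frac{(k-j+\varepsilon)^3}{(k+\varepsilon)^3}\,\frac{\Delta(k)}{\Delta(k)+j}\,\frac{E(k-j)}{E(k)} . \tag{19}
$$

The last two factors are at most one. Dropping them and integrating gives at most $(k+\varepsilon)^2/20+\varepsilon(k+\varepsilon)/4$, which proves (16).

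Next, $j+\varepsilon\le\Delta(k)+j$ and $E(j)E(k-j)\le E(k)$. So (19) is at most $\Delta(k)/E(j)$, and $\int_0^1dj/E\le C/\Lambda$ gives the first bound in (17).

For the second bound it suffices, by symmetry, to take $j\le k/2$. There

$$
\omega(j)\le2(k+\varepsilon)^2E(j)\omega_s(j),\qquad E(j)E(k-j)\le4E(k)(1+\Lambda j)^{-2}.
$$

The integrand is therefore at most $8(k+\varepsilon)^2\Delta(k)\omega(k)(1+\Lambda j)^{-2}$, as required.

For $1<k<2$ the inner region is $k-1<j<1$. By monotonicity its contribution is at most that for $k=1$, and $\omega(1)\le4\omega(k)$. For $k\ge2$ it is empty. This proves (17) for $k>1$, and (16) follows there because $\Delta=\varepsilon$.

**Linear estimates.** We use even functions whose transforms are holomorphic in $|\operatorname{Im}k|<3\varepsilon/4$, with norm $\|r\|=\sup|\hat r|/\omega$ over this strip. Weights are evaluated at $\operatorname{Re}k$. Products are controlled by (16) and (17), on placing the imaginary shift in one factor. On the strip,

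$$
|\hat s|\le C\omega_s,\qquad |\widehat{s^2}|=2|(k^2+\varepsilon^2)\hat s|\le C\Delta\omega .
$$

First let $h$ be even with $|\hat h|\le(\bar k+\varepsilon)^2\omega$, and put $V=G_1h$. We show that $\|V\|\le C$. On the real axis $\|\hat h\|_{L^2}\le C\varepsilon^{11/2}$, so $\|\hat V\|_{L^2}\le C\varepsilon^{7/2}$. Also $\|\hat s\|_{L^2}\le C\varepsilon^{3/2}$. Applying the Cauchy–Schwarz inequality to

$$
\hat V=(\hat s*\hat V+\hat h)/(k^2+\varepsilon^2) \tag{20}
$$

gives $|\hat V|\le C\varepsilon^3\le C_J\omega$ for $|k|\le J\varepsilon$, with any fixed $J$.

Now restrict the operator $(k^2+\varepsilon^2)^{-1}\hat s*$ to $|k|>J\varepsilon$. Its $L^2$ norm is at most $3/J^2$, since $\int\hat s=3\varepsilon^2$. Its weighted supremum norm is at most $\frac35+C/J$, by (16). For a large fixed $J$ the Neumann series converges in both spaces, so $|\hat V|\le C\omega$ on the whole real axis. Formula (20) extends $\hat V$, with this bound, to the strip.

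Secondly let $N$ be even with $|\hat N|\le\Delta\omega$. We show that the last two formulae in (15) give $\|r_2\|+\|r_3\|\le C$. The function $\Delta\omega\max(1,k^2)$ is smallest at $k=1$, so a multiple of it bounds both numerators. Both denominators have modulus at least $C^{-1}\Delta\max(1,k^2)$, except that $k^2-1$ is smaller in the discs $|k\mp1|<\varepsilon/2$. In those discs $\hat r_3$ is holomorphic and $\omega$ varies by a bounded factor, so the maximum principle completes the estimate.

**The fixed point.** Combining these bounds, we obtain

$$
\begin{aligned}
\|\mathcal F_1(r)\|&\le C_0\big(\|r_2\|+\|r_3\|+\Lambda^{-1}\|r\|^2\big),\\
\|\mathcal F_2(r)\|+\|\mathcal F_3(r)\|&\le C_0\big(1+\Lambda^{-1}\|r\|+\Lambda^{-1}\|r\|^2\big).
\end{aligned}\tag{21}
$$

The terms on the right bound the constant, linear and bilinear parts of $\mathcal F$ separately. In the norm $\|r_1\|/(4C_0)+\|r_2\|+\|r_3\|$, the Lipschitz constant on any fixed ball is thus at most $\frac14+O(\Lambda^{-1})$. We fix $\Lambda$ so large that $\mathcal F$ is a contraction of the ball of radius $2C_0$, and then take $\varepsilon_0$ small.

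The fixed point is holomorphic in $P$, as a uniform limit of holomorphic iterates, and is real for real $P$. The bound on $\hat N_3(1)$, and a shift of the inversion contour, give

$$
|\sigma|\le Ce^{-\pi/\varepsilon},\qquad |r(\xi)|\le C\varepsilon^4e^{-3\varepsilon|\xi|/4}. \tag{22}
$$

Both $r$ and $\sigma$ vanish at $\mu=0$, so Cauchy's estimates supply an extra factor $\mu$ in (W). In particular, the two constructions agree where they overlap.

The solution is also continuous in $(\varepsilon,P)$. Along a convergent sequence of parameters, the uniform bounds give a locally uniformly convergent subsequence. Its limit is a fixed point in the same closed ball, and so is the unique one. The same argument applies to the later fixed points.

**Decay.** In both regimes we now have $N=O(e^{-3\varepsilon|\xi|/2})$ and

$$
(\varepsilon^2-\partial_\xi^2)r_1=N_1-\tfrac12s^2=o(1)\,\varepsilon^4e^{-3\varepsilon|\xi|/2}.
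$$

Since $M-\varepsilon\ge C^{-1}$ for real $P$, the Green's functions give

$$
\begin{gathered}
|r_1|+\varepsilon^{-1}|r_1'|=o(1)\,\varepsilon^2e^{-\varepsilon|\xi|},\\
|r_2|+|r_2'|\le Ce^{-\varepsilon|\xi|},\qquad |r_3|+|r_3'|\le Ce^{-3\varepsilon|\xi|/2}.
\end{gathered}\tag{23}
$$

#### 2.2.3 Evaluation of the jump

**Weak asymmetry.** The core satisfies (5) with $(1+M^2)\sigma\delta_0$ added on the right. Differentiating in $(\eta,\rho)$ at $\mu=0$ gives a localised solution of (6) with

$$
Q=\eta s+\tfrac12(\rho-1)s^2+(1+M^2)\sigma^{(1)}\delta_0,
$$

where $\sigma^{(1)}$ is the linear part of $\sigma$. By (9), $\int Q\Phi=0$, and (11) then determines $\sigma^{(1)}$.

By section 2.2.1 and (22), $\sigma\sinh(\pi/\varepsilon)$ is holomorphic and uniformly bounded on a polydisc in $(\eta,\rho)$ which does not depend on $\varepsilon$. Cauchy's estimate for the Taylor remainder gives

$$
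\sigma=-\frac{3\pi\,[\Gamma+O(\mu^2)]}{(1+M^2)\sinh(\pi/\varepsilon)}\qquad\text{uniformly in (W).} \tag{24}
$$

**Arbitrary asymmetry.** With $D$ and $B$ evaluated at $\varepsilon=0$, consider the Volterra equation

$$
(k^2+D)F(k)=\int_0^kB\big(F(j),F(k-j)\big)\,dj,\qquad 0<k<1, \tag{25}
$$

in the class $F=12ke_1+Y$ with $Y=O(k^3/(1-k))$. The equations for $Y$ are those in (15) with $\varepsilon=0$, with $12k$ for $\hat s$, with inner convolutions only, and without the terms in $\hat N_3(1)$.

The estimates derived from (19) remain valid at $\varepsilon=0$ for the weights $k$ and $k^3E/(1-k)$. Hence (21) holds again, and (25) has a solution. It is unique, since any two solutions lie in a ball on which the map contracts once $\Lambda$ is large. Define

$$
\Theta(P)=2\pi\int_0^1B_3\big(F(j),F(1-j)\big)\,dj . \tag{26}
$$

The integrand is bounded, because $|F(j)|\le Cj/(1-j)$.

Now put $Y_\varepsilon=e^{\pi k/\varepsilon}\hat r$, so that $|Y_\varepsilon|\le C(k+\varepsilon)^3/(1-k+\varepsilon)$ on $[0,1]$. Fix $k\in(0,1)$ and multiply (15) by $e^{\pi k/\varepsilon}$. As $\varepsilon\to0$, the outer convolutions vanish by (18), and the terms in $\hat N_3(1)$ vanish by (22). Also $e^{\pi k/\varepsilon}\hat s\to12k$ and $e^{\pi k/\varepsilon}\widehat{s^2}\to24k^3$, uniformly on $[0,1]$. Thus $Y_\varepsilon$ satisfies the equations for $Y$, with an error that tends to zero pointwise.

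Subtract the two systems, and let $Z=\limsup|Y_\varepsilon-Y|$ componentwise along any sequence $\varepsilon\to0$. Then $Z=O(k^3/(1-k))$. By the reverse Fatou lemma, $Z$ obeys the Lipschitz inequalities behind (21) with no forcing term. Taking $\Lambda$ large in these gives $Z=0$.

Finally, with $F_\varepsilon=e^{\pi k/\varepsilon}\hat u^c$, the outer bounds at $k=1$ give

$$
\sigma e^{\pi/\varepsilon}=2\pi\int_0^1B_3\big(F_\varepsilon(j),F_\varepsilon(1-j)\big)\,dj+O(\varepsilon).
$$

The integrand is uniformly bounded, since $|F_\varepsilon(j)|\le C(j+\varepsilon)/(1-j+\varepsilon)$. So the right side tends to $\Theta$. By Vitali's theorem $\Theta$ is analytic on $\mathcal P$, and

$$
\sigma=[\Theta(P)+o(1)]\,e^{-\pi/\varepsilon}\qquad\text{uniformly in (S).} \tag{27}
$$

### 2.3 The radiating part of the solution

#### 2.3.1 The outgoing linear wave

We remove the jump by adding a wave which trails the pulse. Let $H$ be continuous, with

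$$
|H-se_1|\le\kappa\varepsilon^2e^{-\varepsilon|\xi|/2} \tag{28}
$$

for a small constant $\kappa$. We seek a constant $\nu$ and a bounded $V$, decaying at $+\infty$, such that

$$
V''-DV+2B(H,V)+h=\nu s'e_1,\qquad \int s'V_1\,d\xi=0. \tag{29}
$$

Equivalently, $V=Gh+\mathcal TV$, where $\mathcal TV=G[2B(H,V)-sV_1e_1]$.

The operator $1-\mathcal T$ has a uniformly bounded inverse on bounded continuous functions. In (S) this follows, after reweighting the first component as before, from

$$
\|(\mathcal TV)_1\|_\infty\le C\big(\|V_2\|_\infty+\|V_3\|_\infty+\kappa\|V\|_\infty\big),\qquad \|(\mathcal TV)_{2,3}\|_\infty\le C\varepsilon\|V\|_\infty .
$$

In (F) the operator $\mathcal T$ is compact. Indeed, the images of a bounded set are equicontinuous, and tend uniformly to zero at $+\infty$ and to sinusoids of wavenumber one at $-\infty$. It is also norm-continuous in the parameters and in $H$. So it suffices to prove injectivity for $\mu=0$ and $H=se_1$. In that case $V=\mathcal TV$ gives $V_1=0$, and $w$ is a bounded multiple of $W_{-M}$. Thus $V=0$ by (8).

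Let $\Psi_H$ be the solution for $h=d\delta_0$, and put $\tau_H=1+2\int e^{i\xi}B_3(H,\Psi_H)\,d\xi$. For real data the integral equation gives

$$
\Psi_H=\mathbf 1_{\xi<0}\,|\tau_H|\sin(\xi-\arg\tau_H)\,e_3+O(e^{-\varepsilon|\xi|/2}), \tag{30}
$$

and this may be differentiated once for $\xi\ne0$.

In (S) we have $\tau_H=1+O(\varepsilon)$. For $\mu=0$ and $H=se_1$, we apply (9) and (11) with $Q=-(1+M^2)\delta_0$, and find

$$
\tau_H=\tau_0:=\frac{2(1+i\varepsilon)}{2-i\varepsilon}.
$$

Hence $\tau_H$ is bounded away from zero in both regimes.

Now take $H=u^c$ and drop the subscript. Then $\tau$ is holomorphic in $(\eta,\rho)$ and uniformly bounded, so $\tau=\tau_0+O(\mu)$ in (W). We define

$$
R=\sigma|\tau|,\qquad \chi=\arg\tau . \tag{31}
$$

#### 2.3.2 The nonlinear wave

A one-sided tail drains the pulse, so a steady solution can be expected to describe only a finite length of tail. Suppose that $R\ne0$, and let

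$$
\ell=\varepsilon^{-1}\ln(1/|R|),\qquad \tfrac78\ell\le L\le\tfrac98\ell .
$$

Here $R=o(1)$, and $\varepsilon^{-1}\le C\ln(1/|R|)$ by (22). We write $\lesssim$ for inequality up to a constant times a power of $\ln(1/|R|)$, which absorbs powers of $\varepsilon^{-1}$ and $L$.

On $\xi\ge-L$ put

$$
u=u^c+X,\qquad X=\sigma\Psi+U+V,\qquad U=t_1e^{-\varepsilon(\xi+L)}e_1+t_2e^{-M(\xi+L)}e_2 .
$$

We choose $t_1,t_2$, as affine functions of $V'(-L)$, so that $u_1'(-L)=u_2'(-L)=0$. We require $V$ to solve (29) with $H=u^c$ and

$$
h=\mathbf 1_{\xi\ge-L}\,[\,2B(u^c,U)+B(X,X)\,].
$$

Since $U''=DU$ and the jumps cancel, $u$ then satisfies

$$
u''-Du+B(u,u)=\tilde\nu\,s'e_1\qquad(\xi>-L) \tag{32}
$$

for some constant $\tilde\nu$.

Let $z=\max(1,e^{\varepsilon\xi/4})$ and $\|V\|_*=\sup z(|V|+|V'|)$. If $h$ vanishes for $\xi<-L$, then $\|Gh\|_*\lesssim\sup z^2|h|$. Also $\|\mathcal TV\|_*\lesssim\|V\|_\infty$. So the solution of (29) has $\|V\|_*\lesssim\sup z^2|h|$.

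On the ball $\|V\|_*\le|R|^{3/2}$, the estimates (23) and (30) give, for $\xi\ge-L$,

$$
|t_j|\lesssim e^{-\varepsilon L}+|R|\lesssim|R|^{7/8},\qquad z|X|\lesssim|R|^{7/8},\qquad z^2|B(u^c,U)|\lesssim|R|^{7/4}.
$$

The map for $V$ thus has values of norm $\lesssim|R|^{7/4}$ and Lipschitz constant $\lesssim|R|^{7/8}$. It has a unique fixed point in the ball, continuous in $L$ and in the parameters.

We now choose $L$ so that $\tilde\nu=0$. From (32),

$$
\mathcal E(-L)=-\tilde\nu\,\langle e_1,e_1\rangle\int_{-L}^\infty s'u_1'\,d\xi .
$$

The integral equals $(1+o(1))\int s'^2d\xi$, so $\tilde\nu=0$ exactly when $\mathcal E(-L)=0$.

At $\xi=-L$, the functions $\sigma\Psi_1,\sigma\Psi_2,V$ and their derivatives are $\lesssim|R|^{23/16}$. This is negligible beside $e^{-\varepsilon L}\ge|R|^{9/8}$. Using $s\sim12\varepsilon^2e^{-\varepsilon|\xi|}$, (23) and (30), we find at this point

$$
u_1=(24+o(1))\,\varepsilon^2e^{-\varepsilon L},\qquad |u_2|\le Ce^{-\varepsilon L},\qquad u_3^2+u_3'^2=(1+o(1))R^2 .
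$$

The cubic part of $\mathcal E$ is $O(|R|^{21/8})$. Therefore

$$
2\mathcal E(-L)=(1+o(1))\langle e_3,e_3\rangle R^2-\Xi\,e^{-2\varepsilon L},\qquad C^{-1}\varepsilon^6\le\Xi\le C .
$$

It follows that

$$
\mathcal E(-L)<0\ \text{ if }L\le0.95\,\ell,\qquad \mathcal E(-L)>0\ \text{ if }L\ge1.05\,\ell. \tag{33}
$$

Some intermediate $L$ gives an exact solution of (4).

Finally, $U_3=0$, so (23) and (30) show that for $-L\le\xi\le-\frac34\ell$,

$$
u_3=R\,[\sin(\xi-\chi)+O(|R|^{1/8})],\qquad u_3'=R\,[\cos(\xi-\chi)+O(|R|^{1/8})]. \tag{34}
$$

Together with (24), (27) and (31), this proves our main result.

**Theorem 1.** *In regimes (W) and (S), if $R\ne0$, then (4) has an exact solution on $\xi\ge-L$, for some $L\in[0.95\,\ell,1.05\,\ell]$. It decays exponentially at $+\infty$, satisfies $\sup|u-se_1|=o(1)\varepsilon^2$, and has the tail (34). Uniformly in (W),*

$$
R=-\frac{6\pi M\,[\eta+2M^2(\rho-1)+O(\mu^2)]}{(1+M^2)\sqrt{4+\varepsilon^2}\,\sinh(\pi/\varepsilon)},\qquad \chi=\arctan\varepsilon+\arctan\frac\varepsilon2+O(\mu). \tag{35}
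$$

*Uniformly in (S),*

$$
R=[\Theta(P)+o(1)]\,e^{-\pi/\varepsilon},\qquad \chi=O(\varepsilon), \tag{36}
$$

*where $\Theta$ is the analytic function defined by (25) and (26).*

The interval in (34) has length at least $\ell/5$, so it contains arbitrarily many oscillations as $R\to0$. Undoing the scaling gives $\mathcal A=v^2m^2R$, and (35) becomes (2). Comparing (35) with (36) also gives

$$
\Theta=-3\pi\,[\eta+2(\rho-1)]+O(\mu^2). \tag{37}
$$

## 3 Solitary waves without tails

### 3.1 Single-humped waves

Fix a sufficiently small $\kappa_0>0$. We call a solution of (4) on the whole line a *single-humped solitary wave* if it tends to zero at both ends and, after a translation, $\sup|u-se_1|\le\kappa_0\varepsilon^2$. No symmetry is assumed. If $R=0$, the core is such a wave.

Conversely, let $u$ be one. Then $\mathcal E=0$. In the region $e^{-\varepsilon|\xi|}\le\kappa_0$ we have $|u|\le C\kappa_0\varepsilon^2$, so $\mathcal E=0$ implies $|u|^2\le Cy$, where $y=u_1^2+u_2^2$. By (4),

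$$
y''\ge2\varepsilon^2y-C|u|^3\ge\varepsilon^2y
$$

in that region. The maximum principle gives $y\le C\kappa_0\varepsilon^4e^{-\varepsilon|\xi|}$ there. Hence $|u-se_1|\le C\kappa_0^{1/2}\varepsilon^2e^{-\varepsilon|\xi|/2}$ on the whole line.

A translation by $O(\kappa_0/\varepsilon)$ preserves this bound and makes $\int s'u_1=0$. Then $H=\frac12(u+u^c)$ satisfies (28), and $u-u^c$ solves (29) with $h=\sigma d\delta_0$. Thus $u-u^c=\sigma\Psi_H$. The left side decays at $-\infty$, whereas $\Psi_H$ does not, because $\tau_H\ne0$. So $\sigma=0$ and $u=u^c$.

In (W), the bounded holomorphic function $\sigma\sinh(\pi/\varepsilon)$ has $\eta$-derivative $-3\pi/(2+\varepsilon^2)$ at $\mu=0$. The implicit function theorem therefore describes its zeros uniformly in $\varepsilon$.

**Theorem 2.** *In (W) and (S), a single-humped solitary wave exists if and only if $R=0$. It is then even and unique, up to translation. In (W) this happens exactly on a hypersurface*

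$$
\eta=\eta_*(\rho,\theta,\varepsilon)=-2(1+\varepsilon^2)(\rho-1)+O((\rho-1)^2),
$$

*where $\eta_*$ is analytic in $\rho$ and the error is uniform.*

### 3.2 Double-humped waves

Two radiating pulses can cancel one another's tails. This mechanism appears in Mielke et al. (1992) and Calvo and Akylas (1997). Gelfreich and Lerman (2014) expected such orbits near the small-amplitude bifurcation. For (1) they follow from section 2.3.2.

Fix any positive coefficients and let $v\downarrow v_*$. Then $\varepsilon\to0$ and $P\to P_*\in\mathcal P$, so (S) applies. If $R(v)=0$ along a sequence, Theorem 2 gives solitary waves. Otherwise $\ell(v)$ is continuous for $v$ slightly above $v_*$, and tends to infinity.

In that case, for each large integer $n$ there is an interval $[v_1,v_2]$ with

$$
\ell(v_1)=n\pi/0.9,\qquad \ell(v_2)=n\pi/1.1,
$$

on which $\ell$ stays between these values. The intervals approach $v_*$ as $n\to\infty$. The solution of (32) is defined and continuous for $(v,L)$ in the rectangle $[v_1,v_2]\times[n\pi,(n+1)\pi]$.

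By (33), $\mathcal E(-L)$ has opposite signs on the sides $v=v_1$ and $v=v_2$. By (34) and $\chi=O(\varepsilon)$, the ratio $u_3'(-L)/R$ has opposite signs on the other two sides. The Poincaré–Miranda theorem gives a point where both vanish. There $u$ solves (4) and $u'(-L)=0$. Reflection about $\xi=-L$ produces a smooth, exponentially localised wave with two humps.

Finally, $P_*$ is analytic in $(c,\alpha,\beta,\gamma,\delta)\in(0,\infty)^5$, because the eigenvalues of $D$ are simple. If $c=1$, then $\eta=0$ at $v=v_*$, and (37) gives $\Theta(P_*)\ne0$ for $\alpha$ close to but different from $\beta$. So the analytic function $\Theta(P_*)$ vanishes only on a closed set of measure zero. Off that set, (36) gives $R\ne0$ for small $\varepsilon$.

**Theorem 3.** *For every choice of positive coefficients, (1) has non-zero, exponentially localised travelling waves at a sequence of speeds decreasing to $v_*$. For coefficients outside a closed set of measure zero, these waves can be taken double-humped, and no single-humped solitary wave exists at speeds sufficiently close to $v_*$.*

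## 4 Comparison with the earlier estimates

We return to the unscaled variables. In the notation of (2), the first estimate of GKM for the tail of $f-g$ is

$$
\mathcal A_{\rm GKM}=-\frac{12\pi m^2(\Gamma_1+\Gamma_2)}{(m^2+M^2)\sinh(\pi m/\varepsilon)},
$$

with no phase shift. Their second estimate has the same limiting form as $\varepsilon\to0$. To leading order in the asymmetry,

$$
\frac{\mathcal A}{\mathcal A_{\rm GKM}}=\frac{M}{2\sqrt{4m^2+\varepsilon^2}}\;\frac{\Gamma_1+2\Gamma_2}{\Gamma_1+\Gamma_2}. \tag{38}
$$

As $\varepsilon\to0$, this tends to $1/4$ when only $c$ is perturbed, and to $1/2$ when only $\alpha$ or only $\beta$ is perturbed. The discrepancy therefore persists for arbitrarily small waves. The reason is visible in (10). Although $s=O(\varepsilon^2)$, its powers have transforms of the same order at the resonant wavenumber, so the variable coefficient in (6) cannot be neglected.

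The examples of GKM have $\varepsilon=0.35$, $m=0.8147$ and $M=0.8868$. For these values (38) is about $0.27$ for the perturbation of $c$, and $0.58$ for that of $\beta$. This agrees qualitatively with their report that the simulated tails were smaller than predicted, most noticeably when $c$ was perturbed. No new simulations are reported here.

The leading-order condition for an embedded solitary wave also changes, from $\Gamma_1+\Gamma_2=0$ to $\Gamma_1+2\Gamma_2=0$. Near the symmetric case the latter reads

$$
c^2-1+(\alpha-1)(v^2-1)+(\alpha-\beta)\sqrt{(v^2-1)^2+4(\gamma+\delta)v^2}=0. \tag{39}
$$

Suppose that $(c^2-1,\alpha-1,\beta-1)$ is a sufficiently small multiple of a fixed vector for which the left side changes sign at some $v_0>1$. Then $R$ changes sign near $v_0$, and the bi-layer carries a tail-free pulse at a nearby speed.

## 5 Conclusion

We have found the amplitude and phase of the radiating tail in the cRB equations in closed form, to first order in the asymmetry. The result holds for the nonlinear travelling wave equations, uniformly down to zero wave amplitude. It corrects the earlier estimates at leading order and supplies the joint limit which GKM left open. For arbitrary coefficients the small-amplitude tail is given by (36), and is non-zero outside a null set of coefficients. The same analysis locates the embedded single pulses near the symmetric case, and gives tail-free waves for all positive coefficients.

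These results concern travelling waves. We have not treated their stability, the slow decay of a radiating pulse in time, or the limit $\varepsilon/m\to\infty$. The zeros of $\Theta$ far from the symmetric case also remain to be located.
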